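\documentclass[journal,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Outage-Optimal Antenna Activation: Telatar's Conjecture above a Fixed SNR and for Two Transmit Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how a multiple-antenna transmitter should share its power over a slow Rayleigh fading channel that it cannot observe. Telatar conjectured that the outage probability is minimized by giving equal power to some antennas and none to the rest. This is true for one receive antenna, but there is a $2\times2$ counterexample at low SNR and high outage. Whether the conjecture holds at useful operating points has remained open. We prove that with $t$ transmit and $r\geq t$ receive antennas it holds at \emph{every} rate once the SNR is at least $t/(r-t+1)$. The unique optimum is then to activate all the antennas with equal power. For two transmit antennas we prove the same at \emph{every} SNR, provided that the outage probability is at most $1/2$, and this constant cannot be increased. For arbitrary arrays we give an explicit range of rates in which equal powers are optimal, and we show that no antenna should be turned off at outage levels up to $1/2$. None of these results is asymptotic.
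\end{abstract}

\begin{IEEEkeywords}
MIMO, outage probability, power allocation, Rayleigh fading, Telatar's conjecture.
\end{IEEEkeywords}

\section{Introduction}

Multiple antennas are a standard means of increasing the rate and the reliability of a wireless link. When the fading is slow and the transmitter has no channel-state information, no positive rate can be guaranteed. The relevant metric is then the \emph{outage probability} (OP), the probability that the channel does not support the attempted rate \cite{telatar}. The transmitter can influence the OP through the covariance of its input. It is customary to take this covariance proportional to the identity, although the optimality of this choice is not known in general.

The difficulty comes from two competing effects. Spreading the power over more antennas increases the mean of the mutual information, but it also changes the fluctuations around the mean, and an ambitious rate can only be reached through a favorable fluctuation. Telatar \cite{telatar} conjectured that the balance is always struck by an on/off rule: some antennas share the power equally, and the others stay silent.

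Our approach resembles the study of relay activation by Altieri, Rey Vega, Piantanida and Galarza \cite{altieri}. They do not solve their nonlinear optimization directly. They determine the sign of the second derivative of an OP bound in the \emph{high reliability regime}, and conclude that either all the relays or none should be active. We study a second derivative of the exact OP of a MIMO link. Our parameter is the correlation between the signals of two antennas. If the OP is strictly convex in this parameter at zero, then moving power from the stronger antenna to the weaker one reduces it. As in \cite{altieri}, the sign of one second derivative thus excludes the intermediate policies and yields a closed-form condition for full activation.

\subsection{Related Work}

With one receive antenna the problem concerns weighted sums of exponential variables. Their tails were studied by Bock \emph{et al.} \cite{bock} and by Sz\'ekely and Bakirov \cite{szekely}. The conjecture in this case was addressed by Jorswieck and Boche \cite{jorswieck} and proved by Abbe, Huang and Telatar \cite{abbe}, who left the matrix version open.

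With several receive antennas, the positive results that we know of fix the rate and require an SNR that is large in comparison with it \cite{jorswieck,yang}. Li, Yan and Gu \cite{li} showed that the unrestricted conjecture is false. Their counterexamples have two antennas at each end, a low SNR and an OP close to $0.9$. They asked for which parameters the conjecture can fail, and they suggested, without proof, that it holds when the OP is small.

We use two existing techniques. Biasing an exponential variable by its size is the basic device of \cite{bock,szekely,abbe}. Differentiating a density through a Gaussian integration by parts is standard in Malliavin calculus \cite{nualart}.

\subsection{Main Contributions}

The main contribution is a proof of Telatar's conjecture, at all rates simultaneously, for every array with $t\leq r$ above the SNR $t/(r-t+1)$. For a $4\times4$ link, for example, this settles the optimization above $6.1$~dB. The second contribution is a proof of the suggestion of \cite{li} for two transmit antennas and any number of receive antennas, with the best possible outage level $1/2$. We also obtain two weaker statements that hold for all arrays. For $t\geq3$ we do not prove that an OP of at most $1/2$ is by itself sufficient.

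Section~\ref{sec:model} describes the channel and the conjecture. Section~\ref{sec:op} gives an exact expression for the curvature of the OP. In Section~\ref{sec:opt} we determine its sign and derive the optimal allocation. Section~\ref{sec:num} evaluates the conditions for some common arrays, and Section~\ref{sec:final} concludes. The longer proofs are collected in the appendix.

\subsection*{Notation}
The conjugate transpose is $(\cdot)^*$, and logarithms are natural. We write $\partial_i$ for $\partial/\partial q_i$. A \emph{test function} is a smooth function with compact support in $(1,\infty)$.

\section{General considerations and channel model}
\label{sec:model}

\subsection{The Model}

We consider a link with $t\geq2$ transmit and $r\geq1$ receive antennas, such that:
\begin{itemize}
\item The channel matrix $H=[h_1,\dots,h_t]\in\mathbb{C}^{r\times t}$ has independent, circular, zero-mean Gaussian entries of unit variance. It is constant during a transmission and is known only to the receiver.
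\item The noise is white and Gaussian, with unit variance.
\item The input has covariance $Q\succeq0$ with $\tr Q\leq P$, so that $P>0$ is the SNR.
\end{itemize}

\subsection{Achievable Rates}

Given $H$, the link supports the rate $\log Z$, where
\begin{equation}
Z=\det(I+HQH^*).
\end{equation}
For an attempted rate $R>0$ we set $z=e^R$, and the OP is $\prob\{Z<z\}$. The conjecture states that the minimizers have $k$ eigenvalues equal to $P/k$ and the others equal to zero, for some $k$.

The OP is continuous in $Q$, depends only on its eigenvalues, and decreases strictly when a nonzero $Q$ is scaled up. Hence minimizers exist, and we may take $Q=\operatorname{diag}(q)$ with $\sum_iq_i=P$. We denote the OP by $F(q,z)$. The following lemma turns a reliability requirement into a bound on the rate.

\begin{Lemma}\label{lem:half}
If $F(q,z)\leq1/2$, then $z<(1+P)^r$. If in addition $t=2\leq r$, then
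\begin{equation}\label{eq:z0}
z<(1+rq_1+q_2)\big(1+(r-1)q_2\big).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
See appendix~\ref{ap:half}.
\end{IEEEproof}

\section{The outage probability of the channel}
\label{sec:op}

Suppose that $q_1>q_2$, and define
\begin{equation}
D(q,z)=\frac{\partial_1F(q,z)-\partial_2F(q,z)}{q_1-q_2}.
\end{equation}
Let $Q_\rho$ be obtained from $Q$ by placing a small real number $\rho$ in the entries $(1,2)$ and $(2,1)$. This changes two eigenvalues, which become
\begin{equation}\label{eq:eig}
q_1+\frac{\rho^2}{q_1-q_2}+O(\rho^4),\qquad q_2-\frac{\rho^2}{q_1-q_2}+O(\rho^4).
\end{equation}
For $q_2>0$ the OP of $Q_\rho$ is therefore $F+\rho^2D+o(\rho^2)$, so $D$ measures the curvature of the OP in the correlation. We can express it through the matrices
\begin{equation}
G=(I+HQH^*)^{-1},\qquad M=H^*GH.
\end{equation}

\begin{Theorem}\label{teo:curv}
For $z>1$, the function $F(\cdot,z)$ is continuously differentiable on $[0,\infty)^t\setminus\{0\}$, and its derivatives are continuous in $z$. For every test function $\psi$,
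\begin{equation}\label{eq:first}
\int\psi\,\partial_iF\,dz=-\Ex\big[\psi(Z)ZM_{ii}\big].
\end{equation}
If $q_1>q_2$, then
\begin{equation}\label{eq:second}
\int\psi\,D\,dz=\Ex\big[\psi(Z)V-\psi'(Z)U\big],
\end{equation}
where $U=Z^2|M_{12}|^2$ and $V=Z(M_{11}M_{22}-|M_{12}|^2)$.
\end{Theorem}
\begin{IEEEproof}
See appendix~\ref{ap:curv}.
\end{IEEEproof}

The term $V\geq0$ vanishes when $r=1$. It represents the multiplexing benefit of a second antenna, and it always favors equal powers. The term with $U$ represents the effect of the fluctuations, and it can have either sign. To pass from \eqref{eq:first} and \eqref{eq:second} to a single rate we use the following fact.

\begin{Lemma}\label{lem:pos}
Let $\Delta$ be continuous near $z>1$. Suppose that $\int\psi\Delta\geq\Ex[\psi(Z)\Theta(H)]$ for all test functions $\psi\geq0$ supported near $z$, and that $\Theta\geq0$ whenever $Z$ is near $z$. If $\Theta$ is continuous and positive around some $H_0$ with $Z(H_0)=z$, then $\Delta(z)>0$.
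\end{Lemma}
\begin{IEEEproof}
The radial derivative of $Z$ at $H_0$ is positive, so $Z$ can be used as a local coordinate. Restricting the expectation to a small coordinate box gives $\Ex[\psi(Z)\Theta]\geq c\int\psi$, with $c>0$, for all $\psi\geq0$ supported close enough to $z$. Hence $\Delta(z)\geq c$.
\end{IEEEproof}

\section{Optimal antenna activation}
\label{sec:opt}

We now identify three regimes in which the curvature is positive.

\begin{Theorem}[Convexity of the OP]\label{teo:sign}
Let $q_1>q_2$. Then $D(q,z)>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $t\leq r$ and $(r-t+1)q_1>1$;
\item[(b)] $q_1=\max_iq_i$ and $z<1+rP$;
\item[(c)] $t=2\leq r$, $q_2>0$ and \eqref{eq:z0} holds.
\end{itemize}
\end{Theorem}
\begin{IEEEproof}
See appendices~\ref{ap:a}, \ref{ap:b} and \ref{ap:c}.
\end{IEEEproof}

\begin{Lemma}\label{lem:min}
If a minimizer $q$ is not uniform, then its entries can be labeled so that $q_1=\max_iq_i>P/t$ and $q_1>q_2$. With this labeling, $D(q,z)\leq0$.
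\end{Lemma}
\begin{IEEEproof}
Moving a small amount of power from antenna~1 to antenna~2 is feasible, so $\partial_2F-\partial_1F\geq0$.
\end{IEEEproof}

Case (a) does not involve the rate. It gives our main result.

\begin{Theorem}[Optimality at every rate]\label{teo:main}
If $t\leq r$ and
\begin{equation}\label{eq:thr}
P\geq\frac{t}{r-t+1},
\end{equation}
then $Q=(P/t)I$ is the unique minimizer of the OP for every $R>0$.
\end{Theorem}
\begin{IEEEproof}
A non-uniform minimizer would have $(r-t+1)q_1>1$ and $D\leq0$ by lemma~\ref{lem:min}. This contradicts theorem~\ref{teo:sign}(a).
\end{IEEEproof}

Above the threshold \eqref{eq:thr}, the transmitter therefore needs to know neither the rate nor the outage level in order to choose its covariance. The next two results put no restriction on the array or on the SNR.

\begin{Theorem}[Optimality at moderate rates]\label{teo:rate}
If $R<\log(1+rP)$, then $Q=(P/t)I$ is the unique minimizer of the OP.
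\end{Theorem}
\begin{IEEEproof}
Combine lemma~\ref{lem:min} with theorem~\ref{teo:sign}(b).
\end{IEEEproof}

\begin{Theorem}[No idle antennas]\label{teo:rank}
If $R<r\log(1+P)$, then every minimizer of the OP has full rank. In particular, this holds if the minimum OP is at most $1/2$.
\end{Theorem}
\begin{IEEEproof}
See appendix~\ref{ap:rank}.
\end{IEEEproof}

Finally, for two transmit antennas we can cover the whole high reliability regime.

\begin{Theorem}[Two transmit antennas]\label{teo:two}
Let $t=2$, and let $r$, $P$ and $R$ be arbitrary. If the minimum OP is at most $1/2$, then $Q=(P/2)I$ is the unique minimizer.
\end{Theorem}
\begin{IEEEproof}
If $r=1$, then lemma~\ref{lem:half} gives $z<1+P$, and theorem~\ref{teo:rate} applies. Let $r\geq2$, and suppose that a minimizer has $q_1>q_2$. Theorem~\ref{teo:rank} gives $q_2>0$, and lemma~\ref{lem:half} gives \eqref{eq:z0}. Then theorem~\ref{teo:sign}(c) contradicts lemma~\ref{lem:min}.
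\end{IEEEproof}

\begin{remark}
The constant $1/2$ cannot be increased uniformly in $r$. Take $z=1+(r+s\sqrt r)P$ with $s>0$, and let $P\to0$ and then $r\to\infty$. By the central limit theorem, the OP tends to $\Phi(s)$ with one antenna and to $\Phi(\sqrt2s)$ with equal powers, where $\Phi$ is the standard normal distribution function. Equal powers are thus beaten at outage levels arbitrarily close to $1/2$.
\end{remark}

\begin{remark}
The constant in theorem~\ref{teo:sign}(a) is exact for $t=2$. At $q=(P,0)$, formula \eqref{eq:second} shows that $D$ has the sign of $r/(z-1)-1/P+r-1$. This is negative at large rates whenever $(r-1)P<1$. We do not claim that the threshold \eqref{eq:thr} is the smallest possible.
\end{remark}

\section{Numerical results}
\label{sec:num}

Table~\ref{tab} evaluates \eqref{eq:thr}, rounded up, for several arrays. For square arrays the threshold corresponds to an SNR of $0$~dB per transmit antenna. It falls quickly as receive antennas are added. These values come from the formula, and no proof in this paper relies on simulation.

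\begin{table}[h]
\centering
\caption{SNR above which equal powers are optimal at every rate}
\label{tab}
\begin{tabular}{c|cccccc}
$(t,r)$ & $(2,2)$ & $(2,4)$ & $(4,4)$ & $(4,8)$ & $(8,8)$ & $(8,64)$\\\hline
dB & $3.1$ & $-1.7$ & $6.1$ & $-0.9$ & $9.1$ & $-8.5$
\end{tabular}
\end{table}

For $t=2\leq r$, theorems~\ref{teo:main} and \ref{teo:two} show that a counterexample to the conjecture needs both $P<2/(r-1)$ and a minimum OP above $1/2$. The example of \cite{li}, which has $r=2$, $P=1/2$, $R=\log3$ and an OP near $0.9$, meets both requirements.

\section{Summary and Final Remarks}
\label{sec:final}

We studied the input covariance that minimizes the OP of a slow Rayleigh fading MIMO link, through the curvature of the OP in the correlation between two antennas. For $t\leq r$, the multiplexing benefit outweighs any gain from fluctuations once the strongest antenna has power above $1/(r-t+1)$. This proves Telatar's conjecture at every rate above a fixed SNR. For two transmit antennas, the conjecture also holds below that SNR at all outage levels up to $1/2$.

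One part of the high reliability regime remains open. It consists of the arrays with $t\geq3$ and $r\geq2$ at rates $R\geq\log(1+rP)$, when either $t>r$ or \eqref{eq:thr} fails. There we have shown that all the antennas must be active, but not that their powers must be equal. Correlated fading is another natural direction for future work.

\appendix

\subsection{Proof of lemma~\ref{lem:half}}
\label{ap:half}

Let $E_1,\dots,E_N$ be independent unit exponential variables. By \cite{abbe}, for each $x$ the minimum of $\prob\{\sum_ja_jE_j\leq x\}$ over $a_j\geq0$ with $\sum_ja_j=1$ is attained by $k$ equal weights and $N-k$ zero weights, for some $k$. By \cite{chen}, the median of a unit-scale Gamma variable of shape $k$ is smaller than $k$. Hence, for nonnegative weights that are not all zero,
\begin{equation}\label{eq:median}
\prob\Big\{\sum_ja_j(E_j-1)<0\Big\}>\frac12.
\end{equation}
Let $T=\sum_iq_i\|h_i\|^2$, which has mean $rP$. The concavity of the logarithm gives
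\[
\log Z\leq r\log(1+P)+\frac{T-rP}{1+P}.
\]
By \eqref{eq:median}, $F(q,z)>1/2$ whenever $z\geq(1+P)^r$.

For $t=2\leq r$, define
\begin{equation}\label{eq:xyv}
x=q_1\|h_1\|^2,\quad v=q_2\frac{|h_1^*h_2|^2}{\|h_1\|^2},\quad y=q_2\|h_2\|^2-v.
\end{equation}
These are independent Gamma variables with respective shapes $r,1,r-1$ and scales $q_1,q_2,q_2$. Moreover,
\[
Z=(1+x)(1+y)+v\leq(1+x+v)(1+y).
\]
Bounding $\log(1+x+v)$ and $\log(1+y)$ by their tangents at the means and applying \eqref{eq:median} gives \eqref{eq:z0}.

\subsection{Proof of theorem~\ref{teo:curv}}
\label{ap:curv}

We work near a point at which some $q_j$ is positive. Let
\begin{equation}\label{eq:C}
C=\Big(I+\sum_{i\neq j}q_ih_ih_i^*\Big)^{-1},\qquad Z_0=\frac1{\det C},
\end{equation}
and let $u=h_j/\|h_j\|$. Then $Z=Z_0(1+q_j\|h_j\|^2u^*Cu)$. It follows that $F=\Ex[\Gamma_r(\tau)]$, where $\Gamma_r$ is the distribution function of $\|h_j\|^2$ and
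\[
\tau=\frac{z/Z_0-1}{q_j\,u^*Cu}.
\]
The derivatives of $\tau$ in $q$ are bounded by a polynomial in $\|H\|$, locally uniformly in $(q,z)$. The density $\Gamma_r'$ is bounded and continuous away from zero, and $\prob\{\tau=0\}=0$. The regularity claims follow by dominated convergence.

Now let $\Psi(s)=\int_s^\infty\psi$ and $J(Q)=\Ex[\Psi(Z)]$. The function $J$ is smooth and unitarily invariant on the space of all Hermitian matrices. For $Q=\operatorname{diag}(q)$ it equals $\int\psi F\,dz$. Since $\partial_iZ=ZM_{ii}$, we obtain \eqref{eq:first}.

The matrix determinant lemma gives
\[
Z(Q_\rho)=Z+2\rho Z\,\Re M_{12}-\rho^2V.
\]
Multiplying $h_1$ by a uniform phase preserves the law of $H$, fixes $Z$ and rotates $M_{12}$. The coefficient of $\rho^2$ in $J(Q_\rho)$ is therefore $\Ex[\Psi''(Z)U-\Psi'(Z)V]$. By \eqref{eq:eig} it also equals $(\partial_1J-\partial_2J)/(q_1-q_2)$. This proves \eqref{eq:second}.

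\subsection{Proof of theorem~\ref{teo:sign}(a)}
\label{ap:a}

Let $n=r-t+1$ and let $\psi\geq0$. We condition on $h_2,\dots,h_t$ and use \eqref{eq:C} with $j=1$. With $N=h_1^*Ch_1$, the Sherman--Morrison formula gives $Z=Z_0(1+q_1N)$ and
\begin{equation}\label{eq:UV}
\begin{aligned}
U&=Z_0^2\,|h_1^*Ch_2|^2,\\
V&=Z_0\big(N\,h_2^*Ch_2-|h_1^*Ch_2|^2\big).
\end{aligned}
\end{equation}

The orthogonal complement of $h_2,\dots,h_t$ has dimension $n$ almost surely, and $C$ acts on it as the identity. Choose an orthonormal eigenbasis $u_1,\dots,u_r$ of $C$ whose first $n$ vectors span this complement. Denote the eigenvalues by $c_k\in(0,1]$, and set
\[
E_k=|u_k^*h_1|^2,\qquad b_k=c_k|u_k^*h_2|^2.
\]
The $E_k$ are independent unit exponential variables, and $N=\sum_kc_kE_k$. For $k\leq n$ we have $c_k=1$ and $b_k=0$.

Let $\varphi(s)=\psi(Z_0(1+q_1s))$. Averaging over the independent phases of the $u_k^*h_1$ replaces $|h_1^*Ch_2|^2$ by $\sum_kb_kc_kE_k$. The conditional mean of $\psi(Z)V-\psi'(Z)U$ is thus
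\begin{equation}\label{eq:mix}
\frac{Z_0}{q_1}\sum_{k>n}b_k\,\Ex\Big[q_1\varphi(N)\sum_{l\neq k}c_lE_l-\varphi'(N)c_kE_k\Big].
\end{equation}
Let $f_k$ be the density of $N+c_kE$, where $E$ is a further independent unit exponential variable. Biasing $E_k$ by its size amounts to adding $E$ to it, so $\Ex[g(N)E_k]=\int gf_k$ for bounded $g$. We need two properties of these densities.

First, $N+c_kE$ is the sum of $E_1$ and an independent variable. Hence $e^sf_k(s)$ is nondecreasing on $\mathbb{R}$, and
\[
-\int\varphi'f_k\geq-\int\varphi f_k.
\]
Second, $c_k$ times the density of $c_kE$ is $e^{-s/c_k}\leq e^{-s}$ for $s>0$. Convolving with the law of $N$ gives $c_kf_k\leq f_1$.

In the inner sum of \eqref{eq:mix} we keep only the $n$ terms with $l\leq n$, for which $f_l=f_1$. Each expectation in \eqref{eq:mix} is then at least $(nq_1-1)\int\varphi f_1$. Let $\Pi$ be the projection onto the span of $u_1,\dots,u_n$. Since $\sum_kb_k=h_2^*Ch_2$ and $\|\Pi h_1\|^2=\sum_{l\leq n}E_l$, we obtain $\int\psi D\geq\Ex[\psi(Z)\Theta]$ with
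\[
\Theta=\Big(1-\frac1{nq_1}\Big)Z_0\,(h_2^*Ch_2)\,\|\Pi h_1\|^2\geq0.
\]
This function is continuous and positive around every $H$ with independent columns. A suitable multiple of such a matrix has $Z=z$, so lemma~\ref{lem:pos} applies.

\subsection{Proof of theorem~\ref{teo:sign}(b)}
\label{ap:b}

Write $w=|M_{12}|^2$, $k=M_{11}M_{22}$ and $X=\log Z$, and define $\chi$ by $\chi(X)=Z\psi(Z)$. Then \eqref{eq:second} becomes
\begin{equation}\label{eq:logform}
\int\psi D\,dz=\Ex\big[\chi(X)k-\chi'(X)w\big].
\end{equation}
Let $\delta$ denote the derivative at $s=0$ along the flow $h_i\mapsto e^{q_is/2}h_i$. For smooth $g$ with derivatives of polynomial growth, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\Ex[\delta g]=\Ex[(T-rP)g],\qquad T=\sum_iq_i\|h_i\|^2.
\end{equation}
Direct differentiation gives
\[
\delta X=S:=\tr(Q^2M),\qquad \delta M=\tfrac12(QM+MQ)-MQ^2M.
\]
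We have $S\geq q_+\tr(QM)\geq q_+X/Z$, where $q_+$ is the least positive entry of $q$. So $S$ is bounded away from zero where $\chi(X)\neq0$, and we may take $g=\chi(X)w/S$ in \eqref{eq:ibp}. This turns \eqref{eq:logform} into $\Ex[\chi(X)B/S]$, where
\[
B=kS+(rP-T)w+\delta w-\frac{w\,\delta S}{S}.
\]

Let $L$ be the Frobenius norm of $M^{1/2}Q^2M^{1/2}$. The Cauchy--Schwarz inequality gives $|(MQ^2M)_{12}|\leq L\sqrt k$. Since $q_1$ is the largest power,
\begin{align*}
\delta w&\geq(q_1+q_2)w-2L\sqrt{wk},\\
\delta S&=\tr(Q^3M)-L^2\leq q_1S-L^2.
\end{align*}
Substituting and completing the square,
\[
B\geq(rP+q_2-T)w+\Big(\sqrt{kS}-L\sqrt{w/S}\Big)^2.
\]
Finally, $T\leq Z-1$. We can therefore apply lemma~\ref{lem:pos} with $\Theta=Z(1+rP-Z)w/S$, taking for $H_0$ a matrix with equal columns and $Z(H_0)=z$.

\subsection{Proof of theorem~\ref{teo:sign}(c)}
\label{ap:c}

Let $n=r-1$. By part (a) we may assume that $nq_1\leq1$.

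\subsubsection{Two expressions for the curvature}
In the variables \eqref{eq:xyv}, formula \eqref{eq:UV} gives $U=xv/(q_1q_2)$ and $V=xy/(q_1q_2)$. We parameterize the surface $Z=z$ by $x\in(0,z-1)$ and $\xi\in(0,1)$, through
\[
m=z-1-x,\qquad y=\frac{m\xi}{1+x},\qquad v=m(1-\xi).
\]
Up to a constant that does not depend on $z$, the joint density of $(x,\xi,Z)$ multiplied by $xv$ is
\[
p=\frac{x^rm^r\,\xi^{n-1}(1-\xi)}{(1+x)^n}\exp\Big(-\frac x{q_1}-\frac m{q_2}+\beta\xi\Big),
\]
where $\beta=mx/(q_2(1+x))$. For fixed $z$, let $\langle\cdot\rangle$ denote the mean under the probability density proportional to $p$. By \eqref{eq:second}, $D$ is a positive multiple of
\begin{equation}\label{eq:d}
d=\Big\langle\frac rm-\frac1{q_2}+\frac{x\xi}{q_2(1+x)}+\frac{\xi}{(1-\xi)(1+x)}\Big\rangle.
\end{equation}
Here the first three terms are $\partial_z\log p$, and the last one is $y/v$.

Integrating $\partial_\xi(\xi p)$ over $(0,1)$ shows that $\xi/(1-\xi)$ and $n+\beta\xi$ have the same conditional mean given $x$. Hence
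\begin{equation}\label{eq:d2}
d=\Big\langle\frac rm-\frac1{q_2}+\frac n{1+x}+\frac{zx\xi}{q_2(1+x)^2}\Big\rangle.
\end{equation}
Since $p$ vanishes at $x=0$ and at $m=0$, we have $\langle\partial_x\log p\rangle=0$. Adding this identity to \eqref{eq:d2} gives
\begin{equation}\label{eq:d1}
d=\Big\langle\frac rx-\frac1{q_1}+\frac{m\xi}{q_2(1+x)}\Big\rangle.
\end{equation}
Given $x$, the variable $\xi$ has a $\mathrm{Beta}(n,2)$ density tilted by the increasing factor $e^{\beta\xi}$. Its conditional mean is thus at least $c=n/(n+2)$.

\subsubsection{Consequences of a nonpositive curvature}
Suppose that $d\leq0$. We set
\begin{gather*}
a=rq_1,\qquad b=rq_2,\qquad \theta=\frac a{1+a},\qquad \nu=\frac nr,\\
\alpha=\langle x\rangle-a,\qquad Y=1+\langle x\rangle,\qquad \omega=\langle m\rangle/b,
\end{gather*}
so that $z=Y+b\omega$. From \eqref{eq:d1} we get $\langle1/x\rangle<1/a$, and so $\alpha>0$. The functions $1/x$ and $m/(1+x)=z/(1+x)-1$ are convex in $x$. Jensen's inequality in \eqref{eq:d1} therefore gives $r/\langle x\rangle+cr\omega/Y\leq1/q_1$. Multiplying by $q_1\langle x\rangle$ and using $\langle x\rangle/Y\geq\theta$,
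\begin{equation}\label{eq:A}
\alpha\geq c\,\omega a\theta.
\end{equation}
Jensen's inequality also gives
\[
\Big\langle\frac x{(1+x)^2}\Big\rangle\geq\frac1{\langle1/x\rangle+2+\langle x\rangle}\geq\frac1{1/a+1+Y}\geq\frac\theta Y,
\]
where the last step uses $Y\geq1+a$. Inserting this in \eqref{eq:d2}, together with $\langle1/m\rangle\geq1/(b\omega)$ and $\langle1/(1+x)\rangle\geq1/Y$, we find
\begin{equation}\label{eq:B}
1-c\theta-\frac1\omega\geq\frac bY\,(\nu+c\theta\omega).
\end{equation}
In particular, $\omega>1$.

\subsubsection{The contradiction}
Since $b<a$, hypothesis \eqref{eq:z0} implies $z\leq1+a+b+\kappa ab$ for any $\kappa\geq1-1/r^2$. Equivalently,
\[
0<\alpha\leq b(1+\kappa a-\omega).
\]
The ratio $\alpha/Y=\alpha/(1+a+\alpha)$ increases with $\alpha$. By \eqref{eq:A} it follows that
\[
\frac bY\geq\frac{c\omega\theta^2}{(1+c\omega\theta^2)(1+\kappa a-\omega)}.
\]
Substituting in \eqref{eq:B},
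\[
\Big(1-c\theta-\frac1\omega\Big)\Big(\frac{1+\kappa a}\omega-1\Big)\geq c\theta^2\,\frac{\nu+c\theta\omega}{1+c\theta^2\omega}.
\]
The left side is a concave quadratic in $1/\omega$, and we bound it by its maximum. The right side increases with $\omega$, and we bound it by its value at $\omega=1$. After dividing by $\theta^2$ we obtain
\begin{equation}\label{eq:last}
\frac{\big(\kappa(1+a)-c(1+\kappa a)\big)^2}{4(1+\kappa a)}\geq c\,\frac{\nu+c\theta}{1+c\theta^2}\geq c\nu.
\end{equation}
Recall that $a\leq r/(r-1)$.

If $r\geq3$, take $\kappa=1$. Then $a\leq3/2$, $c\geq1/2$ and $\nu\geq2/3$. The left side of \eqref{eq:last} is $(1+a)(1-c)^2/4\leq5/32$, whereas $c\nu\geq1/3$. This is a contradiction.

If $r=2$, take $\kappa=3/4$. Then $a\leq2$, $c=1/3$ and $\nu=1/2$, and \eqref{eq:last} reads
\[
\frac{(5+6a)^2}{144(4+3a)}\geq\frac{3+2\theta}{6(3+\theta^2)}.
\]
Both sides increase with $a$ on $[0,2]$. For $a\leq1$ the left side is at most $121/1008$, and the right side is at least $1/6$. For $1\leq a\leq2$ the left side is at most $289/1440$, and the right side is at least $8/39$. In both ranges the inequality fails. Hence $d>0$.

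\subsection{Proof of theorem~\ref{teo:rank}}
\label{ap:rank}

Suppose that $q_2=0$, and let $\Delta=\sum_iq_i\partial_iF-P\,\partial_2F$. The vector $h_2$ is independent of $(Z,G)$, so $M_{22}$ has conditional mean $\tr G$. Also, $\sum_iq_iM_{ii}=r-\tr G$. By \eqref{eq:first},
\[
\int\psi\Delta\,dz=\Ex\big[\psi(Z)Z\big((1+P)\tr G-r\big)\big].
\]
The inequality of the arithmetic and geometric means gives $\tr G\geq rZ^{-1/r}$. The last factor is therefore positive when $Z<(1+P)^r$, and lemma~\ref{lem:pos} gives $\Delta(z)>0$. But $-\Delta(z)$ is the derivative of $F$ along the segment from $q$ to the allocation that gives all the power to antenna~2. Thus $q$ is not a minimizer. The last claim of the theorem follows from lemma~\ref{lem:half}.

\end{document}
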